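\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\Fpbar}{\bar{\mathbb F}_p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\bc}{\mathbf c}
\newcommand{\bq}{\mathbf q}
\newcommand{\ch}{\mathbb I}
\newcommand{\Sg}{\varSigma}
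\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\newcommand{\antich}{\mathfrak X^-_{\fl}}
\newcommand{\AKp}{\A_{K,f}^{(p)\times}}
\newcommand{\Lalg}{L^{\mathrm{alg},\fl}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Self-dual Hecke $L$-values modulo $p$]{A short proof of the non-vanishing of self-dual Hecke $L$-values modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67, 11G15, 11G18}

\begin{document}

\begin{abstract}
We give a short proof of Hsieh's theorem on the non-vanishing modulo $p$ of anticyclotomic twists of self-dual Hecke $L$-values. The main step is a monodromy argument for the Zariski density of CM points in products of Hilbert modular varieties modulo $p$. It applies to every infinite set of conductors, and so it gives finitely many exceptions when the twisting prime has degree one.
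\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The aim of this article is to give a short proof of a theorem of Hsieh \cite[Theorem A]{Hsi12} on central Hecke $L$-values in an anticyclotomic family. Let $K$ be a CM field, $F$ its maximal totally real subfield, $d=[F:\Q]$, and $\tau$ the quadratic character of $K/F$. Fix a CM type $\Sg$, a prime $p$, and embeddings of $\bar\Q$ into $\C$ and $\C_p$. Let $\fm$ be the resulting prime of $\bar\Z$. Our standing hypotheses are
\begin{align}
\tag{unr}\label{unr}&\text{$p$ is odd and unramified in $F$;}\\
\tag{ord}\label{ord}&\text{$\Sg$ and its complex conjugate induce disjoint sets of $p$-adic places.}
\end{align}
Let $\chi$ be a Hecke character of $K$ of infinity type $k\Sg+\kappa(1-c)$, where $\kappa\in\Z_{\geq0}[\Sg]$ and $c$ is complex conjugation. We assume that $\chi$ is \emph{self-dual}, that is, $\chi|_{\A_F^\times}=\tau|\cdot|_{\A_F}$. This forces $k=1$. Put $\chi^*=\chi|\cdot|_{\A_K}^{-1/2}$.

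Let $\fl$ be a prime of $F$ above $\ell\neq p$, and put $e=[F_\fl:\Q_\ell]$. Let $\Gamma^-$ be the Galois group of the anticyclotomic $\Z_\ell^e$-extension of $K$ unramified outside $\fl$, and let $\antich$ be its group of characters of finite order. (For torsion in the anticyclotomic tower see Remark \ref{R:torsion}.) For $\nu\in\antich$ put
\[
\Lalg(0,\chi\nu)=\frac{\pi^\kappa\,\Gamma_\Sg(\Sg+\kappa)\,L^{(\fl)}(0,\chi\nu)}{\Omega_\infty^{\Sg+2\kappa}}.
\]
Here $\Gamma_\Sg(\Sg+\kappa)=\prod_\sigma\kappa_\sigma!$, the Euler factors above $\fl$ are omitted, and $\Omega_\infty$ is the CM period of \S\ref{SS:CM}. The property to be proved is
\begin{equation}\tag{NV}\label{NV}
\Lalg(0,\chi\nu)\not\equiv0\pmod\fm\quad\text{for almost all }\nu\in\antich.
\end{equation}
If $e=1$, this means that there are finitely many exceptions. If $e>1$, it means that these $\nu$ are Zariski dense in $\mathbb G_m^e$, where a basis of $\Gamma^-$ identifies $\antich$ with $\mu_{\ell^\infty}^e$.

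The study of \eqref{NV} over general CM fields is due to Hida \cite{Hid04a}. Following Sinnott \cite{Sin87}, he reduced it to the non-vanishing of an Eisenstein series by means of a Zariski density theorem for CM points modulo $p$. That theorem rests on Chai's rigidity principle and on a long analysis of Hecke-stable subvarieties \cite{Hid10}. Hsieh quoted this reduction and supplied the Eisenstein series for self-dual characters. For $F=\Q$ there is a different proof by Finis \cite{Fin06}.

Venkatesh later pointed out a gap in the proof of the density theorem. Hida's repair \cite{Hid} imposes an extra condition on the set of CM points. It recovers Zariski density in \eqref{NV}, but not the finiteness statement for $e=1$. For $p\geq5$, finiteness was restored, together with finer results, by Burungale, He, Tian and Ye \cite{BHTY}. They use Waldspurger's formula on a definite quaternion algebra, Ratner's theorem, and a comparison of periods. The comparison depends, through \cite{He}, on the repaired method of Hida and Hsieh.

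We prove both cases of \eqref{NV}, for every odd $p$, by one argument.

\begin{thmA}\label{T:A}
Assume \eqref{unr} and \eqref{ord}, and that $\fl$ splits in $K$. Let $\chi$ be a self-dual character, unramified above $p$, such that
\begin{itemize}
\item[(L)] $\chi_v\not\equiv1\pmod\fm$ at each non-split finite place $v$ of $F$ where $\chi$ ramifies;
\item[(R)] the root number $W(\chi^*)$ equals $1$.
\end{itemize}
Then $(\chi,\fl)$ satisfies \eqref{NV}.
\end{thmA}

Condition (L) is the condition $\mu_p(\chi_v)=0$ of \cite{Hsi12}. The theorem there also assumes that the conductor is prime to $\fl$ and that its ramified part is square-free. We need neither assumption; the second was lifted in \cite{Hsi14}. We do not treat the companion result of \cite{Hsi12} for characters which are not residually self-dual.

The main new step is the proof of the following form of Hida's density statement. For an idele $t$ prime to $p$, let $x_n(t)$ be the reduction modulo $\fm$ of the CM point of conductor $\fl^n$ defined in \S\ref{SS:CM}. Let $T^1\subset\AKp$ be the group of elements with $t\bar t=1$.

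\begin{thmA}\label{T:B}
Assume \eqref{unr} and \eqref{ord}, and that $\fl$ splits in $K$. Let $b_1,\dots,b_m\in\AKp$ satisfy $(b_j/b_i)_\fl\notin K^\times F_\fl^\times$ for $i\neq j$. For every infinite set $\mathcal N$ of positive integers, the points
\[
\bigl(x_n(tb_1),\dots,x_n(tb_m)\bigr)\qquad(n\in\mathcal N,\ t\in T^1)
\]
are Zariski dense in $X_1\times\dots\times X_m$, where $X_i$ is the component of the Hilbert modular variety over $\Fpbar$ which contains the points $x_n(tb_i)$.
\end{thmA}

The idea is as follows. Since the conductors are unbounded, the $m$ abelian varieties over a top-dimensional component $Y$ of the closure admit no $F$-linear homomorphisms except scalars. By Zarhin's theorem, their monodromy at an auxiliary split prime is open in $\SL_2^m$. The CM points are stable under a non-compact torus at this prime, and an open unbounded subgroup of $\SL_2$ is the whole group. So $Y$ is Hecke stable in each variable separately, and it suffices to know that one full ordinary Hecke orbit is dense \cite{Cha95}.

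In characteristic zero, monodromy and Hecke correspondences were combined in this way by Edixhoven and Yafaev \cite{EY03}. Stabilizers in a tower are used in a similar way by Chai \cite{Cha05}. Lam and Shankar \cite{LS} prove the density of infinite subsets of a Hecke orbit in characteristic $p$ when the initial point has large monodromy, which excludes CM points.

The rest of the proof keeps the plan of Hida and Hsieh, and Hsieh's sections at non-split places. It is shortened in two ways. First, the section at $\fl$ selects a family of twists directly, so no measure or $U_\fl$-operator is needed. Second, no ramified local integral is evaluated: the relation with root numbers is read off from Tate's local functional equation. Apart from Tate's thesis and the standard theory of Hilbert modular varieties and Eisenstein series, we quote only the three theorems of Katz, Zarhin and Chai stated in \S\ref{SS:quoted}.

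Sections \ref{S:not} and \ref{S:HMV} contain the preliminaries, and Theorem \ref{T:B} is proved in \S\ref{S:dens}. The Eisenstein series is constructed in \S\ref{S:ES} and evaluated in \S\ref{S:ev}. Theorem \ref{T:A} is deduced in \S\ref{S:NV}.

\section{Notation and conventions}\label{S:not}

\subsection{}
The hypotheses of Theorem \ref{T:A} are in force throughout, although $\chi$ plays no role in Theorem \ref{T:B}. Let $O$ and $R$ be the rings of integers of $F$ and $K$. Let $\fd$ and $D_F$ be the different and the discriminant of $F$, and let $\varpi_v$ be a uniformizer of $F_v$. We write $\A_f$ and $\A_{K,f}$ for the finite adeles of $F$ and $K$. A superscript $(p)$ omits the places above $p$, where ideles and matrices are then taken to be $1$. The characteristic function of a set $S$ is $\ch_S$. We use multi-index notation, so that $z^\Sg=\prod_\sigma z_\sigma$.

Let $\psi$ be the character of $\A_F/F$ with $\psi_\infty(x)=e^{2\pi i\Tr x}$. Haar measures on $F_v$ and $F_v^\times$ give volume $1$ to $O_v$ and $O_v^\times$.

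A complex number is called \emph{integral} (resp.\ a \emph{unit}) if it lies in the local ring $\bar\Z_\fm$ (resp.\ in $\bar\Z_\fm^\times$). We have $\chi_\infty(z)=z^{\Sg+\kappa}\bar z^{-\kappa}$, so the values of $\chi$ on $\AKp$ are units lying in one number field. Self-duality gives $\chi^*(\bar z)=\chi^*(z)^{-1}$. It also shows that $\chi$ ramifies wherever $K/F$ does, and that at a split place both components of $\chi_v$ ramify or neither does.

\subsection{}
By \eqref{ord}, the primes of $F$ above $p$ split in $K$. Choose $\vt\in R$ prime to $p$ with $\bar\vt=-\vt$ and $\im\sigma(\vt)>0$ for $\sigma\in\Sg$. We identify the space $F^2$ of row vectors with $K$ by
\[
(a,b)\longmapsto a\vt+b .
\]
Then $R_v=O_v^2$ for $v\mid p$ and for almost all $v$. The group $G=\GL_{2/F}$ acts on the right. Multiplication embeds $K^\times$ in $G(F)$, with $\det t=t\bar t$.

\subsection{}\label{SS:C}
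Write $K_\fl=F_\fl\times F_\fl$ and $\varpi=\varpi_\fl$, and put $[u]=(1,u)\in K_\fl^\times$. For $v\neq\fl$ let $D_v$ be the maximal compact subgroup of $K_v^\times/F_v^\times$. It is the whole group if $v$ is non-split, and it is $R_v^\times/O_v^\times$ if $v$ is unramified in $K$. Put
\begin{gather*}
\mathbb T=\A_{K,f}^\times/\A_f^\times,\qquad D=\prod_{v\neq\fl}D_v,\qquad B_n=[1+\fl^nO_\fl],\\
C=\mathbb T/K^\times D,\qquad C_n=\mathbb T/K^\times DB_n .
\end{gather*}
The subgroup $K^\times/F^\times$ of $\mathbb T$ is discrete and cocompact. Its intersection with $DB_n$ is finite, and is therefore trivial for large $n$. For large $n$, then, $B_n\simeq\Z_\ell^e$ is an open subgroup of the compact group $C$. Hence the torsion subgroup $\Delta$ of $C$ is finite, and $C/\Delta=\Gamma^-$ by class field theory. All classes of $C$ are represented in one compact subset of $\AKp$.

The next observation goes back to \cite{Hid04a}.

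\begin{lm}\label{L:Delta}
If $b\in\A_{K,f}^\times$ represents a non-trivial element of $\Delta$, then $b_\fl\notin K^\times F_\fl^\times$.
\end{lm}

\begin{proof}
Otherwise we may assume that $b_\fl\in F_\fl^\times$. Write $b^j\in\alpha D$ with $j\geq1$ and $\alpha\in K^\times$. The component at $\fl$ shows that $\alpha\in F^\times$, so $b^j\in D$. Each quotient $(K_v^\times/F_v^\times)/D_v$ is torsion-free, so $b\in D$.
\end{proof}

\section{Hilbert modular varieties and CM points}\label{S:HMV}

\subsection{The moduli scheme}
We refer to \cite{Rap78} and \cite[Chapter 4]{Hid04b}. Let $U\subset G(\A_f^{(p)})$ be the principal congruence subgroup of level $N\geq3$, with $p\nmid N$. Let $\cM_{/\Z_{(p)}}$ classify, up to prime-to-$p$ isogeny, the triples $(A,\lambda,\eta U)$ in which
\begin{itemize}
\item $A$ is an abelian scheme of dimension $d$ with real multiplication by $O$;
\item $\lambda$ is an $O$-linear prime-to-$p$ quasi-polarization;
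\item $\eta U$ is an orbit of $\A_f^{(p)}$-linear isomorphisms from $(\A_f^{(p)})^2$ to the rational prime-to-$p$ Tate module, for the action $(\eta g)(v)=\eta(vg^{-1})$.
\end{itemize}
We do not divide $\lambda$ by scalars. Thus $\cM$ is the disjoint union, over the fractional ideals $\mathfrak c$ prime to $p$, of the smooth quasi-projective fine moduli schemes of $\mathfrak c$-polarized objects with level $N$ structure. In both characteristics, its geometric components are indexed by the Weil pairing of $\eta(1,0)$ and $\eta(0,1)$, taken modulo $\det U$.

Let $I_{/\mathbb F_p}$ be the Igusa scheme, which classifies in addition an $O$-linear embedding $j\colon\fd^{-1}\otimes\mu_p\hookrightarrow A$. It is a finite \'etale Galois cover of the ordinary locus, with group $(O/p)^\times$.

Let $\mathfrak H\subset\C^\Sg$ be the product of the upper half planes. A pair $(z,g)\in\mathfrak H\times G(\A_f^{(p)})$ defines a complex point of $\cM$. It consists of $\C^\Sg/(Oz+O)$, the polarization given by the determinant on $F^2$, and $\eta_1g$, where $\eta_1(a,b)=az+b$. Its component depends only on $\det g$.

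A \emph{holomorphic form of weight one} is a function $\mathbf f$ on $\mathfrak H\times G(\A_f^{(p)})/U$, holomorphic in $z$ and at the cusps, such that $\mathbf f(\gamma z,\gamma g)=(\gamma_{21}z+\gamma_{22})^\Sg\,\mathbf f(z,g)$ for $\gamma\in\SL_2(O_{(p)})$. Its expansion at the \emph{cusp} $\bc\in\A_f^{(p)\times}$ is
\[
\mathbf f(z,\diag(\bc,1))=\sum_\beta a_\beta(\bc)\bq^\beta,\qquad \bq^\beta=e^{2\pi i\Tr(\beta z)}.
\]
Every component carries such a cusp. Let $\delta^\kappa$ be the Maass--Shimura operator from weight $\Sg$ to weight $\Sg+2\kappa$. It is the composite of the operators $\frac1{2\pi i}\bigl(\frac{\partial}{\partial z_\sigma}+\frac{k}{z_\sigma-\bar z_\sigma}\bigr)$ for $\sigma\in\Sg$ and $k=1,3,\dots,2\kappa_\sigma-1$.

\subsection{CM points}\label{SS:CM}
The point $(\vt,g)$ is $(A_0,\lambda_0,\eta_0gU)$, where $A_0=\C^\Sg/\Sg(R)$ and $\lambda_0,\eta_0$ do not depend on $g$. The variety $A_0$ has a model over $\bar\Z_\fm$, whose reduction $\bar A_0$ is ordinary by \eqref{ord}. The period $\Omega_\infty\in(\C^\times)^\Sg$ is defined, up to units, by requiring that $\sum_\sigma\Omega_{\infty,\sigma}dw_\sigma$ generate the invariant differentials of this model over $O\otimes\bar\Z_\fm$. Fix an Igusa structure $j_0$ on $\bar A_0$ and put
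\[
x(g)=(\bar A_0,\lambda_0,\eta_0gU,j_0)\in I(\Fpbar).
\]
We use the same symbol for its image in $\cM$.

The $F$-linear quasi-endomorphisms of $\bar A_0[p^\infty]$ form the algebra $(F\otimes\Q_p)^2$. Hence $\End_O(\bar A_0)\otimes\Q=K$. If $(\bar A_0,\lambda_0,j_0)$ and the action of $R$ are defined over $\mathbb F_Q$, the Frobenius endomorphism is thus an element of $R$. Its image $\alpha_Q\in\AKp$ is a unit at every place, and
\begin{equation}\label{E:Frob}
\mathrm{Fr}_Q\,x(g)=x(\alpha_Q^{-1}g).
\end{equation}

For $n\geq1$ define $\vs_n\in\SL_2(F_\fl)$ by
\[
z\vs_n=\bigl(a_nz_1,\ \varpi^{-n}(z_2-a_nz_1)\bigr)\in F_\fl^2\qquad(z=(z_1,z_2)\in K_\fl),
\]
where $a_n\in F_\fl^\times$ is the scalar which makes the determinant $1$. The multiplier ring of the lattice $O_\fl^2\vs_n^{-1}\subset K_\fl$ is $O_\fl+\fl^nR_\fl$. We put
\[
x_n(t)=x(t\vs_n)\qquad(t\in\AKp).
\]
The component of $\cM$ containing $x_n(t)$ depends only on $t\bar t$.

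\subsection{Three classical theorems}\label{SS:quoted}

\begin{thm}[Katz]\label{T:Katz}
Let $\mathbf f$ be a holomorphic form of weight one whose coefficients $a_\beta(\bc)$ are all integral. Then the numbers
\[
(2\pi i/\Omega_\infty)^{\Sg+2\kappa}\,\delta^\kappa\mathbf f(\vt,g)\qquad(g\in G(\A_f^{(p)}))
\]
are integral, and their reductions are the values $f(x(g))$ of a regular function $f$ on $I_{/\Fpbar}$. This function is an eigenfunction of $(O/p)^\times$. Up to a non-zero constant, its expansion at the cusp $\bc$ is the reduction of $\sum_\beta\beta^\kappa a_\beta(\bc)\bq^\beta$.
\end{thm}

This is the $q$-expansion principle together with the comparison of $\delta^\kappa$ and the $p$-adic operator $\theta^\kappa$ at ordinary CM points; see \cite[\S\S2.4--2.6]{Kat78} and \cite[\S1]{HT93}. The function $f$ is the reduction of $\Omega_p^{-\Sg-2\kappa}\theta^\kappa\mathbf f$. One $p$-adic period $\Omega_p$ serves for all $g$, because only the prime-to-$p$ level structure varies.

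\begin{thm}[Zarhin; see {\cite[\S1]{Zar14}}]\label{T:Zarhin}
Let $A,A'$ be abelian varieties over a finitely generated field $L$ of characteristic $p$, and let $q\neq p$ be a prime. Then $V_qA$ is a semisimple Galois module, and
\[
\Hom_L(A,A')\otimes\Q_q=\Hom_{\Gal(L^{\mathrm{sep}}/L)}(V_qA,V_qA').
\]
\end{thm}

\begin{thm}[Chai]\label{T:Chai}
Let $q\nmid pN$ be a prime and let $(A,\lambda,\eta U)\in\cM(\Fpbar)$ be ordinary. The points $(A,\lambda,\eta gU)$ with $g\in\SL_2(F\otimes\Q_q)$ are Zariski dense in their component.
\end{thm}

This is the Hilbert--Blumenthal case of \cite{Cha95}, from which the Siegel case is deduced there; compare \cite[\S9]{CO09}. The statement is not affected by changing the level or the polarization module, or by allowing similitudes, since these changes amount to finite correspondences.

\section{Zariski density of CM points}\label{S:dens}

In this section we prove Theorem \ref{T:B}. Put $X=X_1\times\dots\times X_m$ and
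\[
\Xi_n=\{(x_n(tb_i))_i\mid t\in T^1\},\qquad \Xi=\bigcup_{n\in\mathcal N}\Xi_n .
\]

\subsection{Homomorphisms}
The fibre of the universal abelian scheme at $x(g)$ is the variety, prime-to-$p$ isogenous to $\bar A_0$, whose Tate module is $(\widehat O^{(p)})^2g^{-1}$. So the $O$-linear homomorphisms from the fibre at $x_n(tb_i)$ to the fibre at $x_n(tb_j)$ are the $p$-integral $\alpha\in K$ for which $\alpha b_j/b_i$ preserves $(\widehat O^{(p)})^2\vs_n^{-1}$. They satisfy
\begin{equation}\label{E:Hom}
\alpha b_j/b_i\in\widehat R,\qquad \alpha(b_j/b_i)_\fl\in O_\fl+\fl^nR_\fl .
\end{equation}
For $i=j$ they form an order whose conductor at $\fl$ is exactly $\fl^n$. Hence the sets $\Xi_n$ are disjoint.

Each $\Xi_n$ is finite. Indeed, after replacing $Q$ by a power we have $\alpha_Q\in\vs_nU\vs_n^{-1}$, and then all points of $\Xi_n$ are rational over $\mathbb F_Q$ by \eqref{E:Frob}.

Let $Z$ be the Zariski closure of $\Xi$, and let $Y$ be an irreducible component of $Z$ of maximal dimension. Then $\dim Y>0$, and every non-empty open subset of $Y$ meets $\Xi_n$ for infinitely many $n$. Let $A_1,\dots,A_m$ be the abelian varieties at a geometric generic point of $Y$.

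\begin{lm}\label{L:Hom}
We have $\Hom_O(A_i,A_j)=0$ for $i\neq j$, and $\End_O(A_i)=O$.
\end{lm}

\begin{proof}
A non-zero $O$-linear map $h\colon A_i\to A_j$ extends over an integral variety $Y'$ dominating $Y$. Specialization of homomorphisms at any point of $Y'$ is injective. At a point above $\Xi_n$, the map $h$ specializes to some $\alpha\neq0$ satisfying \eqref{E:Hom}, and $\lambda_i^{-1}h^t\lambda_jh$ specializes to $\alpha\bar\alpha\in F$. Thus $\lambda_i^{-1}h^t\lambda_jh$ lies in $F$, and $\alpha\bar\alpha$ does not depend on the point.

The elements $\alpha$ therefore have fixed archimedean absolute values, and they lie in a fixed fractional ideal. So they are finite in number, and one of them occurs for infinitely many $n$. For this one, $\alpha(b_j/b_i)_\fl\in O_\fl$. The hypothesis on the $b_i$ gives $i=j$. Then $\alpha\in R\cap F_\fl=O$, and $h=\alpha$.
\end{proof}

\subsection{Monodromy}
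Fix a prime $q\nmid p\ell N$ which splits completely in $K$, and let $\fq$ be a prime of $F$ above $q$. The $\fq$-adic Tate module $V_i$ of $A_i$ is a plane over $F_\fq=\Q_q$. The following Lie algebra argument is that of Ribet \cite{Rib76}.

\begin{lm}\label{L:open}
The absolute Galois group of $\Fpbar(Y)$ has open image in $\prod_i\SL(V_i)$.
\end{lm}

\begin{proof}
Let $\mathbb F$ be a finite field of definition of $Y$. Let $\fg\subset\bigoplus_i\mathfrak{gl}(V_i)$ be the Lie algebra of the image of the Galois group of $\mathbb F(Y)$. Apply Theorem \ref{T:Zarhin} to the finite extensions of $\mathbb F(Y)$ and use Lemma \ref{L:Hom}. We find that the $V_i$ are absolutely irreducible and pairwise non-isomorphic $\fg$-modules.

In particular $\fg$ is reductive. Its centre acts on all $V_i$ by the same scalars, because $\wedge^2V_i\simeq\Q_q(1)$. So the $V_i$ remain irreducible and non-isomorphic under the semisimple algebra $\fg'=[\fg,\fg]$. Each map $\fg'\to\mathfrak{sl}(V_i)$ is then surjective. The kernels are distinct, as $\mathfrak{sl}_2$ has only one irreducible module of dimension two. Hence $\fg'=\bigoplus_i\mathfrak{sl}(V_i)$. The lemma follows, since $\Gal(\Fpbar/\mathbb F)$ is abelian.
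\end{proof}

We also need a special case of a theorem of Tits.

\begin{lm}\label{L:Tits}
An open unbounded subgroup of $\SL_2(\Q_q)$ is the whole group.
\end{lm}

\begin{proof}
The subgroup spans $M_2(\Q_q)$ and the trace form is non-degenerate, so its traces are unbounded. An element with trace outside $\Z_q$ is $\diag(a,a^{-1})$ in a suitable basis, with $|a|>1$. Conjugating small upper and lower unipotent matrices by its powers, we obtain all of them, and they generate $\SL_2(\Q_q)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:B}}
Put $\cG=\SL_2(F_\fq)^m$ and $\cG_0=\SL_2(O_\fq)^m$. Let $\widetilde X\to X$ be the pro-\'etale $\cG_0$-torsor which classifies, in the $i$-th factor, a member of the orbit $\eta_\fq U_\fq$ with the same Weil pairing as $(\eta_0b_i)_\fq$. The whole group $\cG$ acts on $\widetilde X$. Choose a point $\tilde y$ of the scheme $\widetilde X$ above the generic point $y$ of $Y$, and let $H\subset\cG$ be its stabilizer. The decomposition group $H\cap\cG_0$ is the image considered in Lemma \ref{L:open}. So $H$ is open.

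We claim that every projection of $H$ to $\SL_2(F_\fq)$ is unbounded. Let $t\in K_\fq^\times$ have norm one, and embed it diagonally in $\cG$. The maps $\tilde x\mapsto\tilde x$ and $\tilde x\mapsto\tilde xt$ induce finite \'etale maps
\[
p_1,p_2\colon\widetilde X/(\cG_0\cap t\cG_0t^{-1})\longrightarrow X .
\]
Since $t\in T^1$ commutes with $T^1$, the $b_i$ and the $\vs_n$, the closed set $p_1(p_2^{-1}Z)$ contains $\Xi$. Hence it contains $y$. In other words, $\tilde yg_t$ lies above a point of $Z$ for some $g_t\in\cG_0t$. The closure of that point has dimension $\dim Y$, so it is one of the finitely many generic points of $Z$.

As $\fq$ splits in $K$, the elements $t$ form an unbounded set. An unbounded subset of them gives the same generic point; fix $t_0$ in this subset. For each $t$ in it we have $\tilde yg_t\cG_0=\tilde yg_{t_0}\cG_0$, so $H$ meets $g_t\cG_0g_{t_0}^{-1}$. This proves the claim.

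By Lemma \ref{L:Tits}, $H$ maps onto each factor of $\cG$. Its intersection with that factor is then an open normal subgroup of $\SL_2(F_\fq)$, hence the whole factor. Thus $H=\cG$.

The closure of $\tilde y$ is therefore $\cG$-stable, and it maps onto $Y$. So $Y$ contains the $\cG$-Hecke orbit of each of its closed points. This holds for every $\fq\mid q$. Starting from a point of $Y\cap\Xi$, we see that $Y$ contains a product of $m$ ordinary $\SL_2(F\otimes\Q_q)$-orbits. Theorem \ref{T:Chai} gives $Y=X$. \qed

\section{The Eisenstein series and its Fourier coefficients}\label{S:ES}

\subsection{Local sections}\label{SS:sections}
Fix $r\geq1$ and a non-trivial additive character $\rho$ of $O_\fl/\fl^r$. Put $\chi_s=\chi|\cdot|_{\A_K}^s$; its restriction to $\A_F^\times$ is $\tau|\cdot|^{1+2s}$. Let $S_v=R_v^\times$ if $v$ is unramified in $K$. Otherwise let $S_v=R_v^\times\cup\varpi_wR_v^\times$, where $\varpi_w$ is a uniformizer of $K_v$. Define Bruhat--Schwartz functions on $F_v^2=K_v$ by
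\[
\Phi_{\fl,s}(a,b)=\ch_{O_\fl^\times}(a)\,\ch_{O_\fl}(b)\,\rho(-b/a),
\]
and, for $v\neq\fl$, by
\[
\Phi_{v,s}=\begin{cases}\ch_{R_v}&\text{if $\chi_v$ is unramified},\\ \chi_s^{-1}\ch_{S_v}&\text{if $\chi_v$ is ramified}.\end{cases}
\]
For $x\neq0$ put
\[
\phi_{v,s}(x)=\int_{F_v^\times}\Phi_{v,s}(tx)\chi_s(t)\,d^\times t .
\]
In the ramified case, $\phi_{v,s}$ equals $\chi_s^{-1}$ on the inverse image of $D_v$ in $K_v^\times$ and vanishes elsewhere. We omit the index $s$ when $s=0$. At every non-split place, $\phi_v$ is a non-zero multiple of $\chi_v^{-1}$.

Write $\hat h(x)=\int h(y)\psi(-xy)\,dy$, and let $\widetilde\Phi_{v,s}$ be this transform of $\Phi_{v,s}$ in the second variable. For $\beta\in F_v^\times$ define
\begin{equation}\label{E:W}
\cW_v(\beta)=\int_{F_v^\times}\widetilde\Phi_v(t,\beta/t)\tau(t)\,d^\times t=\sum_{j\in\Z}\tau(\varpi_v)^j\,\widetilde\Phi_v(\varpi_v^j,\beta\varpi_v^{-j}).
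\end{equation}
The second equality holds because $\Phi_v(ux)=\tau(u)\Phi_v(x)$ for $u\in O_v^\times$. The sum is finite, locally uniformly in $\beta$, so $\cW_v$ is locally constant. Its values are integral: for $v\nmid p$ the Fourier transform preserves integrality, and for $v\mid p$ we have $\widetilde\Phi_v=\Phi_v$.

Let $a\in F_v^\times$ and $h\in C_c^\infty(F_v^\times)$. We have
\[
|t|\int\Phi_v(ta,tb)\hat h(b)\,db=\int\widetilde\Phi_v(ta,y/t)h(y)\,dy .
\]
Integration against $\tau(t)\,d^\times t$ converges absolutely and gives
\begin{equation}\label{E:Parseval}
\int_{F_v}\phi_v(a,b)\hat h(b)\,db=\tau(a)\int_{F_v}\cW_v(ay)h(y)\,dy .
\end{equation}

\subsection{Two local lemmas}
The Fourier inversion in the first lemma is taken from \cite[Lemma 6.4]{Hsi12}.

\begin{lm}\label{L:unit}
For every finite $v$ there is $\xi_v\in F_v^\times$ such that $\cW_v(\xi_v)$ is a unit. For $v\mid p$ and for almost all $v$, we have $\cW_v=1$ on $O_v^\times$.
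\end{lm}

\begin{proof}
At $\fl$, choose $\xi_\fl$ with $\psi(\xi_\fl x)=\rho(-x)$ on $O_\fl$. Then $\cW_\fl(\xi_\fl)=1$.

Let $v\neq\fl$, and suppose first that $\chi_v$ is unramified. Write $R_v=O_v(a_0,b_0)+O_v(0,1)$. Then
\[
\widetilde\Phi_v(a,y)=\ch_{a_0O_v}(a)\,\ch_{\fd_v^{-1}}(y)\,\psi(-yab_0/a_0).
\]
If $\xi_v$ generates $a_0\fd_v^{-1}$, the sum \eqref{E:W} has one non-zero term, which is a root of unity. It equals $1$ if $R_v=O_v^2$ and $v\nmid\fd$.

Suppose that $\chi_v$ is ramified, so that $v\nmid p$. We claim that the locally constant function $\varphi(x)=\phi_v(\vt+x)$ on $F_v$ is not constant modulo $\fm$. For large $|x|$ it equals the unit $\chi^{-1}(x)$. If $v$ splits, it vanishes where $\vt+x$ is a zero divisor, which proves the claim. If $v$ is non-split and $\varphi$ is constant modulo $\fm$, then taking $|x|$ large shows that $\chi\equiv1$ on $F_v^\times$ and that $\varphi\equiv1$. Thus $\chi\equiv1$ on $F_v^\times\cup F_v^\times(\vt+F_v)=K_v^\times$, contrary to (L).

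Choose $x_1,x_2$ with $\varphi(x_1)\not\equiv\varphi(x_2)$. In \eqref{E:Parseval} take $a=1$ and
\[
h(y)=(\psi(x_1y)-\psi(x_2y))\,\ch_\fa(y)
\]
for a large fractional ideal $\fa$. The left side is the unit $\vol(\fa)\vol(\fa^{-1}\fd_v^{-1})(\varphi(x_1)-\varphi(x_2))$. The right side is a finite linear combination of values of $\cW_v$ with integral coefficients. So one of these values is a unit.
\end{proof}

For each place $v$ of $F$ put
\[
\epsilon_v=\epsilon(\tfrac12,\chi_v^*,\psi\circ\Tr_{K/F})\,/\,\chi_v^*(2\vt),
\]
with the conventions of \cite[\S3]{Tat79} and self-dual measures. At an archimedean place $\sigma$, the numerator and the denominator both equal $i^{2\kappa_\sigma+1}$. At a split place, where $\chi_v^*=(\mu,\mu^{-1})$, both equal $\mu(-1)$. Hence $\epsilon_v=1$ in these cases, and
\begin{equation}\label{E:root}
\prod_{v<\infty}\epsilon_v=W(\chi^*).
\end{equation}

The second lemma is the epsilon dichotomy. It is obtained in \cite{Hsi14} from the theta dichotomy of \cite{HKS96}; here is a direct proof.

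\begin{lm}\label{L:dich}
If $\cW_v(\beta)\neq0$, then $\tau_v(\beta)=\epsilon_v$.
\end{lm}

\begin{proof}
We may assume that $v$ is non-split. In this proof we use the self-dual measure on $F_v$, which only rescales $\cW_v$. For a Bruhat--Schwartz function $\Psi$ on $K_v$ put
\[
\Psi^\vee(a',b')=\iint\Psi(a,b)\,\psi(a'b-ab')\,da\,db .
\]
If $z=a\vt+b$ and $w=a'\vt+b'$, then $a'b-ab'=\Tr_{K/F}(\bar zw/2\vt)$. So $\Psi^\vee(w)$ is $|2\vt|_{K_v}^{-1/2}$ times Tate's Fourier transform of $z\mapsto\Psi(\bar z)$, evaluated at $w/2\vt$. Since $\chi^*(\bar z)=\chi^*(z)^{-1}$, the $L$-factors cancel in Tate's local functional equation for $\chi_v^*$ at $s=\frac12$. That equation becomes
\[
\int_{K_v}\chi^{-1}(w)\Psi^\vee(w)\,dw=\epsilon_v\int_{K_v}\chi^{-1}(z)\Psi(z)\,dz .
\]
Here we may replace $\chi^{-1}$ by $\phi_v$. Take $\Psi(a,b)=h_1(a)\hat h_2(b)$ with $h_1,h_2\in C_c^\infty(F_v^\times)$. Then $\Psi^\vee(a,b)=h_2(a)\hat h_1(b)$, and \eqref{E:Parseval} gives
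\[
\iint\bigl(\tau(y)-\epsilon_v\tau(a)\bigr)\cW_v(ay)\,h_1(a)h_2(y)\,da\,dy=0 .
\]
As $h_1$ and $h_2$ are arbitrary, the kernel vanishes. Evaluate it at $(a,y)=(1,\beta)$.
\end{proof}

\subsection{The Fourier expansion}
Put $\phi_s=\prod_v\phi_{v,s}$. For $z\in\mathfrak H$, $g\in G(\A_f)$ and $\re s$ large, define
\[
E(z,g,s)=\sum_{(a,b)\in(F^2-0)/F^\times}\phi_s((a,b)g)\,\frac{(\im z)^{s\Sg}}{(az+b)^\Sg\,|az+b|^{2s\Sg}} .
\]
This is Hecke's Eisenstein series of weight one for $\SL_2(F)$. It continues analytically in $s$, together with its derivatives in $z$. It is right invariant under $U\times G(O_p)$ for a suitable level $N$ prime to $p$, which we now fix. Put
\[
\mathbb E_\rho(z,g)=\sqrt{D_F}\,(-2\pi i)^{-d}\,E(z,g,0).
\]

\begin{prop}\label{P:ES}
The function $\mathbb E_\rho$ is a holomorphic form of weight one with integral Fourier coefficients. There are $b\in\AKp$ and a totally positive $\beta\in F$, prime to $p$, such that $a_\beta(b\bar b)$ is a unit.
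\end{prop}

\begin{proof}
By strong approximation it suffices to consider $g=\diag(\bc,1)$ with $\bc\in\A_f^\times$. The term $(0,1)$ vanishes, since $\phi_{\fl,s}(0,1)=0$. Apply Poisson summation to the terms $(1,x)$, $x\in F$. The term indexed by $\beta\in F$ is
\[
\frac{1}{\sqrt{D_F}}\prod_{\sigma\in\Sg}\int_\R\frac{(\im z_\sigma)^s\,e^{-2\pi i\sigma(\beta)x}}{(z_\sigma+x)|z_\sigma+x|^{2s}}\,dx\ \prod_{v<\infty}\int_{F_v^\times}\widetilde\Phi_{v,s}(t\bc_v,\beta/t)\,\tau(t)|t|^{2s}\,d^\times t .
\]
For $\beta=0$ the factor at $\fl$ vanishes identically, because $\rho\neq1$. For $\beta\neq0$ all factors are entire in $s$, and the exponential decay of the archimedean ones makes the series converge for all $s$. At $s=0$ the factor at $\sigma$ is $-2\pi i\,e^{2\pi i\sigma(\beta)z_\sigma}$ if $\sigma(\beta)>0$, and it is $0$ otherwise. Therefore
\[
\mathbb E_\rho(z,\diag(\bc,1))=\tau(\bc)\sum_{\beta\gg0}\ \prod_{v<\infty}\cW_v(\beta\bc_v)\cdot\bq^\beta .
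\]
This proves the first assertion.

Let $\xi=(\xi_v)$ be the idele given by Lemma \ref{L:unit}, with $\xi_v=1$ for $v\mid p\infty$ and for almost all $v$. By Lemma \ref{L:dich}, \eqref{E:root} and (R), we have $\tau(\xi)=1$. So $\xi=\beta b\bar b$ with $\beta\in F^\times$ and $b\in\A_K^\times$, and $\beta$ is totally positive. After multiplying $b$ by an element of $K^\times$ and adjusting $\beta$, we may assume that $b$ is a unit above $p$. Then $\beta$ is prime to $p$. Discard the components of $b$ above $p\infty$. We obtain $a_\beta(b\bar b)=\prod_v\cW_v(\xi_v)$, which is a unit.
\end{proof}

\section{Evaluation at CM points}\label{S:ev}

From now on $n\geq r$ is so large that $\chi$ is trivial on $B_n$, that $B_n$ is torsion-free, and that $DB_n$ meets $K^\times/F^\times$ trivially. Then
\[
\rho_n([1+\varpi^nx])=\rho(x)\qquad(x\in O_\fl)
\]
defines a character of $B_n/B_{n+r}$. We say that $\nu\in\antich$ has \emph{type} $(\rho,n)$ if $\nu|_{B_n}=\rho_n$. For $t\in\A_{K,f}^\times$ put
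\[
P_n(t)=(2\pi i/\Omega_\infty)^{\Sg+2\kappa}\,\chi(t)\,\delta^\kappa\mathbb E_\rho(\vt,t\vs_n).
\]
Let $f_\rho$ be the function on $I_{/\Fpbar}$ attached to $\mathbb E_\rho$ by Theorem \ref{T:Katz}. For $t\in\AKp$, the number $P_n(t)$ is integral and
\begin{equation}\label{E:Pf}
P_n(t)\equiv\chi(t)f_\rho(x_n(t))\pmod\fm .
\end{equation}
The following is a form of Damerell's formula.

\begin{prop}\label{P:ev}
The function $P_n$ factors through $C_{n+r}$. Let $\nu\in\antich$ be trivial on $B_{n+r}$. Then $\sum_{t\in C_{n+r}}P_n(t)\nu(t)$ is a unit times $\Lalg(0,\chi\nu)$ if $\nu$ has type $(\rho,n)$, and it is zero otherwise.
\end{prop}

\begin{proof}
In one variable, with $y=\im z$, we have
\[
\frac1{2\pi i}\Bigl(\frac\partial{\partial z}+\frac k{2iy}\Bigr)\frac{y^s}{(az+b)^k|az+b|^{2s}}=-\frac{k+s}{4\pi}\cdot\frac{y^{s-1}}{(az+b)^{k+2}|az+b|^{2s-2}} .
\]
Iterate this and put $z=\vt$. For $\alpha=a\vt+b$, the number $\bar\alpha^\kappa\alpha^{-\Sg-\kappa}|\alpha|^{-2s\Sg}$ is the value of $\chi_s$ at the finite idele $\alpha$. Hence
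\begin{equation}\label{E:unfold}
\chi_s(t)\,\delta^\kappa E(\vt,t\vs_n,s)=\gamma(s)\sum_{\alpha\in K^\times/F^\times}\Theta_s(\alpha t),\qquad\Theta_s(t)=\chi_s(t)\phi_s(t\vs_n),
\end{equation}
where $\gamma$ is entire and $\gamma(0)=\Gamma_\Sg(\Sg+\kappa)(-4\pi\im\vt)^{-\kappa}$.

The function $\Theta_s$ on $\mathbb T$ is a product of local functions. For $v\neq\fl$ the local function is $D_v$-invariant, and its sum against $\nu$ over $(K_v^\times/F_v^\times)/D_v$ is $L(s,\chi_v\nu_v)$. Indeed, if $\chi_v$ is unramified, this sum unfolds to the sum of $\chi_s\nu$ over the invertible integral ideals of $R_v$. If $\chi_v$ is ramified, the local function is $\ch_{D_v}$.

At $\fl$, let $t_n=(a_n^{-1},1)\in K_\fl^\times$. The elements $t_n[u]$ represent $K_\fl^\times/F_\fl^\times$, and $t_n[u]\vs_n$ is the row vector $(1,\varpi^{-n}(u-1))$. So the local function at $t_n[u]$ equals $\chi_s(t_n)\rho_n^{-1}([u])$ if $[u]\in B_n$, and it vanishes otherwise.

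Thus \eqref{E:unfold} is a function on $C_{n+r}$. The group $K^\times/F^\times$ acts freely on $\mathbb T/DB_{n+r}$, so the sum of \eqref{E:unfold} against $\nu$ is
\[
\gamma(s)\,\chi_s\nu(t_n)\,L^{(\fl)}(s,\chi\nu)\sum_{u\in B_n/B_{n+r}}\rho_n^{-1}\nu(u).
\]
This vanishes unless $\nu$ has type $(\rho,n)$. In that case, continuation to $s=0$ gives
\[
\sum_{t\in C_{n+r}}P_n(t)\nu(t)=\frac{(-1)^d\sqrt{D_F}\cdot\#(O/\fl^r)\cdot\chi\nu(t_n)}{(\im\vt)^\kappa}\cdot\Lalg(0,\chi\nu).
\]
The first factor on the right is a unit.
\end{proof}

\section{Non-vanishing of $L$-values modulo $p$}\label{S:NV}

\subsection{}
Call $\nu\in\antich$ \emph{good} if $\Lalg(0,\chi\nu)$ is a unit.

\begin{prop}\label{P:good}
Fix $r\geq1$. For all sufficiently large $n$ and every non-trivial character $\rho$ of $O_\fl/\fl^r$, there is a good character of type $(\rho,n)$.
\end{prop}

\begin{proof}
Suppose that this fails for one $\rho$ and all $n$ in an infinite set $\mathcal N$. For large $n\in\mathcal N$, Proposition \ref{P:ev} shows that $\sum_tP_n(t)\nu(t)\equiv0$ for every character $\nu$ of $C_{n+r}/\Delta$. This is an $\ell$-group, and $\Delta$ injects into $C_{n+r}$. Since $\ell\neq p$, Fourier inversion shows that the sum of $P_n$ over each coset of $\Delta$ vanishes modulo $\fm$.

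Take $b$ as in Proposition \ref{P:ES}. Let $b_1=b,b_2,\dots,b_m\in\AKp$ represent the elements of $b\Delta$. By \eqref{E:Pf},
\[
\sum_{i=1}^m\chi(b_i)f_\rho(x_n(tb_i))=0\quad\text{in }\Fpbar\qquad(t\in T^1,\ n\in\mathcal N\text{ large}).
\]
By Lemma \ref{L:Delta}, Theorem \ref{T:B} applies to the $b_i$. The Igusa scheme is finite \'etale over the ordinary locus. So the closure of the points $(x_n(tb_i))_i$ in $I^m$ contains a product $I_1\times\dots\times I_m$ of geometric components, with $I_i$ above $X_i$. The function $\sum_i\chi(b_i)f_\rho(y_i)$ vanishes on this product, and hence $f_\rho$ is constant on $I_1$.

As $f_\rho$ is an eigenfunction of $(O/p)^\times$, it is constant on every component above $X_1$. But the cusp $b\bar b$ lies on $X_1$. By Proposition \ref{P:ES} and Theorem \ref{T:Katz}, the expansion of $f_\rho$ at this cusp is not constant. This is a contradiction.
\end{proof}

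\subsection{}
We pass from one character to many by Galois conjugation, as in \cite{Sin87}.

\begin{lm}\label{L:Frob}
There is a power $Q>1$ of $p$, with $Q\equiv1\pmod\ell$, such that $\nu^Q$ is good whenever $\nu$ is good and has sufficiently large conductor.
\end{lm}

\begin{proof}
We use the preceding constructions with $r=1$, so that only finitely many $\rho$ occur. Choose representatives $t$ of $C$ in a compact subset of $\AKp$. The points $x_n(t)$, for all $n$, lie on finitely many geometric components of $I$. Choose $Q\equiv1\pmod\ell$ so that \eqref{E:Frob} holds, and so that these components, the restrictions of the $f_\rho$ to them, and the reductions of the $\chi(t)$ are defined over $\mathbb F_Q$. By \eqref{E:Frob} and \eqref{E:Pf},
\[
P_n(t)^Q\equiv\chi(t)f_\rho(x_n(\alpha_Q^{-1}t))\equiv\chi(\alpha_Q)P_n(\alpha_Q^{-1}t).
\]
If $\nu$ has conductor $\fl^{n+1}$, then $\nu$ and $\nu^Q$ have the same type $(\rho,n)$ for one of these $\rho$. Moreover
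\[
\Bigl(\sum_{t\in C_{n+1}}P_n(t)\nu(t)\Bigr)^Q\equiv\chi\nu^Q(\alpha_Q)\sum_{t\in C_{n+1}}P_n(t)\nu^Q(t).
\]
Now apply Proposition \ref{P:ev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Suppose first that $e=1$. Choose $r\geq1$ such that the closure of $Q^\Z$ in $\Z_\ell^\times$ contains $1+\ell^r\Z_\ell$. All but finitely many $\nu$ have conductor $\fl^{n+r}$ with $n$ large. Such a $\nu$ has type $(\rho,n)$ for a character $\rho$ of order $\ell^r$. By Proposition \ref{P:good} there is a good $\nu_1$ of the same type. In $\Gamma^-\simeq\Z_\ell$ both characters have kernel $B_{n+r}$, so $\nu=\nu_1^a$ for some $a\in\Z_\ell^\times$. Then $\rho^a=\rho$, so $a\equiv1\pmod{\ell^r}$. Hence $\nu=\nu_1^{Q^j}$ for some $j\geq0$, and $\nu$ is good by Lemma \ref{L:Frob}.

Now let $e>1$, and suppose that the good characters are not Zariski dense. They are algebraic points of $\mathbb G_m^e$, so they all satisfy a relation
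\begin{equation}\label{E:rel}
1+\sum_{j=1}^Jc_j\,\nu(\gamma_j)=0,
\end{equation}
where $\gamma_j\in\Gamma^--\{1\}$ and the $c_j$ lie in a number field $L$ containing $\mu_{2\ell}$. For some $a$ we have $\gamma_j^{\ell^a}=[\exp(\ell^2u_j)]$ with $u_j\in O_\fl-\{0\}$. Choose $r$ and a non-trivial character $\rho_0$ of $O_\fl/\fl^r$ such that $\rho_0(u_j)\neq1$ for all $j$.

For large $k$, apply Proposition \ref{P:good} with $\fl^nO_\fl=\ell^{k+2}O_\fl$. It gives a good $\nu$ with $\nu([1+\ell^{k+2}x])=\rho_0(x)$ for $x\in O_\fl$. Then
\[
\nu(\gamma_j)^{\ell^{a+k}}=\rho_0(u_j)\neq1\qquad(1\leq j\leq J).
\]
So for large $k$ no $\nu(\gamma_j)$ lies in $L$. Since $\mu_{2\ell}\subset L$, a root of unity of $\ell$-power order outside $L$ has trace zero to $L$. Taking the trace of \eqref{E:rel} from $L(\nu)$ to $L$ gives $[L(\nu):L]=0$, which is absurd.
\end{proof}

\begin{Remark}\label{R:torsion}
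In \cite{Hsi12}, $\Gamma^-$ denotes the full pro-$\ell$ anticyclotomic group, which may have torsion. Its characters are taken there to be trivial at the non-split places (\S5.3 of that paper); this is automatic for odd $\ell$. Such characters factor through $C$, so they form finitely many cosets $\nu_0\antich$. For any character $\nu_0$ of $C$ of finite order, $\chi\nu_0$ is self-dual and unramified above $p$, and it agrees with $\chi$ at the non-split places. It therefore satisfies (L), and it satisfies (R) by \eqref{E:root}. Since Theorem \ref{T:A} allows ramification at $\fl$, it gives \eqref{NV} on each of these cosets.
\end{Remark}

\end{document}
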